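# A short proof of the two-term upper bound for sums of clamped plate eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buoso, Provenzano and Stubbe bounded sums of biharmonic eigenvalues from above by the Weyl term plus a boundary term of the expected order. We give a short proof that needs no boundary-layer estimate for the derivatives of a cutoff. After completing a square, the whole energy estimate reduces to $\sin^2t+\cos^2t=1$. The result is a single closed-form inequality for all open sets of finite measure. Its Taylor expansion is their two-term bound, with a smaller constant.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a nonempty open set of finite measure, with inradius $r_\Omega$. Let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of the form $\|\Delta u\|^2$ on $H^2_0(\Omega)$, with orthonormal eigenfunctions $U_j$. Here $\|\cdot\|$ is the $L^2$ norm, functions are extended by zero, and the Fourier transform is unitary. Put
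$$
\overline\Lambda_k=\frac1k\sum_{j=1}^k\Lambda_j,\qquad
\Omega_h=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>h\},\qquad
\omega_h=\Omega\setminus\Omega_h .
$$
With $B_d$ the volume of the unit ball, put
$$
n(R)=\frac{B_dR^d}{(2\pi)^d},\qquad C_d=(2\pi)^2B_d^{-2/d},\qquad R_k=C_d^{1/2}\Big(\frac k{|\Omega|}\Big)^{1/d},
$$
so that $n(R_k)|\Omega|=k$.

### Known results

Levine and Protter [LP] proved the asymptotically sharp lower bound $\overline\Lambda_k\ge\frac d{d+4}R_k^4$; see also [L]. For the Laplacian, matching upper bounds go back to Kröger [K1, K2]. Harrell, Provenzano and Stubbe [HPS] made the Dirichlet bounds explicit, using the averaged variational principle of [HS]. For smooth clamped plates, an upper bound of this kind was stated by Cheng and Wei [CW].

For general domains, the upper bounds are the main result of Buoso, Provenzano and Stubbe [BPS]. It consists of an inequality for an arbitrary trial function and its geometric form. Numbering and constants refer to the arXiv version.

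**Theorem 1** ([BPS, Theorem C, also Theorem 4.1]). *For $0\ne\phi\in H^2_0(\Omega)\cap L^\infty(\Omega)$ put*
$$
\alpha=\frac{\|\nabla\phi\|^2}{\|\phi\|^2},\quad
\beta=\frac{\|\Delta\phi\|^2}{\|\phi\|^2},\quad
\rho=\frac{\|\phi\|^2}{|\Omega|\,\|\phi\|_\infty^2},\quad
\mathcal E(R)=\frac d{d+4}R^4+2\alpha R^2+\beta .
$$
*Then $\overline\Lambda_k\le\mathcal E(R_k\rho^{-1/d})$ for all $k\ge1$. For all $z>0$,*
$$
\sum_j(z-\Lambda_j)_+\|\phi U_j\|^2\ge\frac{B_d\|\phi\|^2}{(2\pi)^d}\Big(\frac4{d+4}(z-\beta)_+^{\frac d4+1}-2\alpha(z-\beta)_+^{\frac d4+\frac12}\Big).
$$

**Theorem 2** ([BPS, Theorem 4.5], with a smaller constant and a larger range of $k$ in (ii)).

*(i) For all $k\ge1$,*
$$
\overline\Lambda_k\le r_\Omega^{-4}\Big(\frac d{d+4}C_d^2(a_dk)^{4/d}+2C_d(b_dk)^{2/d}+c_d\Big),
$$
*where*
$$
a_d=\tfrac{(d+2)(d+4)(d+6)(d+8)}{384B_d},\quad b_d=a_d\big(\tfrac{d(d+8)}3\big)^{d/2},\quad c_d=\tfrac{(8+d(d-2))(d+6)(d+8)}6 .
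$$

*(ii) Suppose $|\omega_h|/h\to|\partial\Omega|<\infty$ as $h\to0^+$. Then, whenever $R_kr_\Omega\ge1$,*
$$
\overline\Lambda_k\le\frac d{d+4}R_k^4+m_d\frac{|\partial\Omega|}{|\Omega|}R_k^3+\mathcal R(k),\qquad m_d=4\sqrt d\,\frac{d+12}{d+4}.\tag{1}
$$
*The remainder $\mathcal R(k)=o(k^{3/d})$ is an explicit function of $k$, $d$, $|\Omega|$, $|\partial\Omega|$ and $|\omega_{h_k}|$, where $h_k=4\sqrt d/R_k$.*

*(iii) If $\Omega$ is convex, or bounded and of class $C^2$, then (1) holds with $\mathcal R(k)\le C(d,\Omega)(k/|\Omega|)^{2/d}$. For $k\ge k_0(d,\Omega)$, the remainder is an explicit function of $k$, $d$, $|\Omega|$, $|\partial\Omega|$ and, in the $C^2$ case, integrals of powers of the mean curvature.*

In [BPS] the layer width is also a dimensional multiple of $1/R_k$, with a free factor that we fix differently. The constant there, in place of $m_d$, is
$$
M_d=8\sqrt{\tfrac{d(d+2)}{d+6}}\Big(2+\tfrac{(d+6)^2}{(d+2)^2(d+4)}\big(\tfrac d{d+2}\big)^d\Big)>16\sqrt{\tfrac{3d}7}>\tfrac{52}5\sqrt d\ge m_d .
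$$

I know of no proof simpler than that of [BPS], whose construction is reused in [BLPS]. It passes from Theorem 1 to Theorem 2 in four steps:

1. Build a cutoff from a radial mollifier, and estimate $\|\nabla\phi\|_\infty$ and $\|\Delta\phi\|_\infty$.
2. Bound three boundary-layer errors, separately for $d\ge4$ and $d=2,3$.
3. Balance these errors against the layer width.
4. Analyse a three-term remainder.

### What is new

These four steps are replaced by the following inequality, proved in Section 3. Define
$$
F(y)=(1-y)^{-8/d}\Big(\frac1{1-y}-\frac4{d+4}\Big)\quad(0\le y<1),\qquad F(1)=+\infty .
$$

**Theorem 3.** *For every nonempty open set $\Omega$ of finite measure and every $k\ge1$,*
$$
\overline\Lambda_k\le R_k^4\,F\Big(\frac{|\omega_h|}{|\Omega|}\Big),\qquad h=\frac{4\sqrt d}{R_k}.\tag{2}
$$
*For every $z>0$,*
$$
\sum_j(z-\Lambda_j)_+\ge\frac4{d+4}\frac{B_d}{(2\pi)^d}\,z^{\frac d4+1}\Big(|\Omega|-\frac{d+12}4|\omega_h|\Big),\qquad h=\frac{4\sqrt d}{z^{1/4}}.\tag{3}
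$$

The idea is to avoid estimating $\alpha$ and $\beta$ separately. They enter $\mathcal E$ only through $\|(R^2-\Delta)\phi\|^2$. If $A$ is averaging over a suitable cube, then $(1-R^{-2}\Delta)A^2$ is a contraction on $L^2$, which controls that norm regardless of the geometry. Averaging also preserves integrals, which controls $\|\phi\|$ from below.

Section 2 is Kröger's plane-wave argument, written out directly, and I claim no new idea there. Smoothing the indicator of an inner parallel set already appears in [BPS], and repeated box averages are a classical way to build cutoffs [H, §1.3]. No result from the cited papers is used in the proofs.

The other results of [BPS], including the eigenvalue comparisons and the evaluation of the Safarov–Vassiliev boundary coefficient, are not treated here.

## 2. Proof of Theorem 1

Fix $R>0$. Let $w_j$ be the mean of $|\langle e^{ip\cdot x}\phi,U_j\rangle|^2/\|\phi\|^2$ over the ball $|p|<R$. By Parseval's identity, $\sum_jw_j=1$. By Plancherel's theorem,
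$$
w_j=\frac1{n(R)\|\phi\|^2}\int_{|p|<R}\big|\widehat{\bar\phi U_j}\big|^2dp\le\frac{\|\phi U_j\|^2}{n(R)\|\phi\|^2}.\tag{4}
$$

On this ball, the means of $|p|^4$, $|p|^2$ and $(p\cdot\xi)^2$ are $\frac{dR^4}{d+4}$, $\frac{dR^2}{d+2}$ and $\frac{R^2|\xi|^2}{d+2}$. So the mean of $|p+\xi|^4$ is $\frac d{d+4}R^4+2R^2|\xi|^2+|\xi|^4$. Averaging the identity
$$
\sum_j\Lambda_j|\langle e^{ip\cdot x}\phi,U_j\rangle|^2=\|\Delta(e^{ip\cdot x}\phi)\|^2=\int|p+\xi|^4|\hat\phi(\xi)|^2d\xi
$$
therefore gives $\sum_j\Lambda_jw_j=\mathcal E(R)$. Hence, for every $z$,
$$
\sum_j(z-\Lambda_j)_+\,w_j\ge z-\mathcal E(R).\tag{5}
$$
Taking $z=\Lambda_k$ shows that
$$
\text{if } w_j\le 1/k\text{ for all }j,\text{ then }\overline\Lambda_k\le\mathcal E(R).\tag{6}
$$

By (4), this applies to $R=R_k\rho^{-1/d}$, which proves the first claim. The second claim is trivial for $z\le\beta$. For $z>\beta$ it follows from (4) and (5) with $R^4=z-\beta$. ∎

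## 3. Proof of Theorem 3

Let $L>0$ and $h=4\sqrt d/L$. Let $Af(x)$ be the mean of $f$ over the cube $x+[-2/L,2/L]^d$. This operator has Fourier multiplier $a(\xi)=\prod_i\frac{\sin2t_i}{2t_i}$, where $t_i=\xi_i/L$. For real $t$,
$$
(1+t^2)\Big(\frac{\sin2t}{2t}\Big)^2=\frac{\sin^2t}{t^2}\cos^2t+\sin^2t\cos^2t\le\cos^2t+\sin^2t=1 .
$$
Since $1+\sum_it_i^2\le\prod_i(1+t_i^2)$, we get $(1+|\xi|^2/L^2)\,a(\xi)^2\le1$. By Plancherel's theorem,
$$
\|(R^2-\Delta)A^2f\|\le R^2\|f\|\qquad\text{for all }R\ge L,\ f\in L^2(\mathbb R^d).\tag{7}
$$
The operator $A^2$ enlarges supports by at most $h$, so it maps $C_c^\infty(\Omega_h)$ into $C_c^\infty(\Omega)$. By (7) and density, it maps $L^2(\Omega_h)$ into $H^2_0(\Omega)$.

Both claims are trivial if $\Omega_h$ is empty. Otherwise put $y=|\omega_h|/|\Omega|<1$ and
$$
\phi=A^2\mathbf 1_{\Omega_h}\in H^2_0(\Omega).
$$
Then $0\le\phi\le1$ and $\int_\Omega\phi=|\Omega_h|=(1-y)|\Omega|$. The Cauchy–Schwarz inequality gives
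$$
\|\phi\|^2\ge(1-y)^2|\Omega| .\tag{8}
$$
Completing the square and using (7), we find for $R\ge L$ that
$$
\mathcal E(R)=\frac{\|(R^2-\Delta)\phi\|^2}{\|\phi\|^2}-\frac{4R^4}{d+4}\le R^4\Big(\frac{(1-y)|\Omega|}{\|\phi\|^2}-\frac4{d+4}\Big).\tag{9}
$$

For (2), take $L=R_k$ and $R=R_k(1-y)^{-2/d}$. Then $w_j\le1/k$ by (4) and (8). So (6), (8) and (9) give $\overline\Lambda_k\le\mathcal E(R)\le R_k^4F(y)$.

For (3), take $L=R=z^{1/4}$. By (4), (5) and (9),
$$
\sum_j(z-\Lambda_j)_+\ge n(R)\|\phi\|^2\big(z-\mathcal E(R)\big)\ge n(R)\,z\Big(\frac{d+8}{d+4}\|\phi\|^2-(1-y)|\Omega|\Big).
$$
Now insert $\|\phi\|^2\ge(1-2y)|\Omega|$, which follows from (8). ∎

## 4. Proof of Theorem 2

**(i)** We use the same trial function as [BPS]. After translating and scaling, $r_\Omega=1$ and $\Omega$ contains the unit ball $B$. Take $\phi=(1-|x|^2)_+^2$.

The integrals $I_m=\int_B(1-|x|^2)^m\,dx$ satisfy $I_0=B_d$ and $I_m=\frac{2m}{d+2m}I_{m-1}$. In $B$ we have $|\nabla\phi|^2=16|x|^2(1-|x|^2)^2$ and $\Delta^2\phi=8d(d+2)$. Hence $\|\phi\|^2=I_4=1/a_d$, and
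$$
\alpha=\frac{16(I_2-I_3)}{I_4}=\frac{d(d+8)}3,\qquad
\beta=\frac{8d(d+2)I_2}{I_4}=\frac{d(d+2)(d+6)(d+8)}6 .
$$
Theorem 1 now gives (i) with $\beta$ in place of $c_d$.

In [BPS], $c_d$ is meant to be this quotient $\beta$, but it is misevaluated there:
$$
\beta-c_d=\tfrac23(d-2)(d+6)(d+8).\tag{10}
$$
So the bound just proved is the one that their argument establishes. It implies the printed bound for $d\le2$. The appendix proves the printed bound for $d\ge3$ as well.

**(ii)** The function $F$ is smooth and increasing on $[0,1)$, with $F(0)=\frac d{d+4}$ and $F'(0)=\frac{d+12}{d+4}$. Put $y_k=|\omega_{h_k}|/|\Omega|$ and $s_k=h_k|\partial\Omega|/|\Omega|$. Then (2) is exactly (1) with
$$
\mathcal R(k)=R_k^4\big(F(y_k)-F(0)-F'(0)s_k\big).\tag{11}
$$
By hypothesis $y_k=s_k+o(R_k^{-1})$, so Taylor's formula gives $\mathcal R(k)=o(R_k^3)$. For the finitely many $k$ with $y_k=1$, an explicit finite remainder comes instead from (i) and $r_\Omega^{-4}\le R_k^4$.

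**(iii)** Since $F$ is increasing, we may replace $|\omega_{h_k}|$ in (11) by any upper bound $V(h_k)<|\Omega|$. We use the two standard ones.

If $\Omega$ is convex, so is each $\Omega_t$, and therefore $|\partial\Omega_t|\le|\partial\Omega|$. By the coarea formula we can take $V(h)=h|\partial\Omega|$.

If $\Omega$ is bounded and $C^2$, let $\nu$ be the outer normal, $\kappa_i$ the principal curvatures and $\mathcal H$ their mean. The map $(x,t)\mapsto x-t\nu(x)$ on $\partial\Omega\times(0,h]$ covers $\omega_h$. When $h\max|\kappa_i|\le1$, its Jacobian $\prod_i(1-t\kappa_i)$ is at most $(1-t\mathcal H)^{d-1}$, by the arithmetic–geometric mean inequality. For such $h$ we can take
$$
V(h)=\int_0^h\!\!\int_{\partial\Omega}(1-t\mathcal H)^{d-1}\,d\sigma\,dt .
$$

In both cases $V(h)=h|\partial\Omega|+O(h^2)$ is a polynomial whose coefficients have the stated form. For $k\ge k_0$, formula (11) thus gives an explicit remainder that is $O(R_k^2)$. Enlarging $C(d,\Omega)$ covers $k<k_0$. ∎

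**Remark.** We used only that $(U_j)$ is an orthonormal basis and that $\sum_j\Lambda_j|\langle u,U_j\rangle|^2=\|\Delta u\|^2$ for $u\in H^2_0(\Omega)$. So Theorems 1–3 also hold for the Navier, Kuttler–Sigillito and Neumann problems of [BPS], whenever their spectra are discrete.

## Appendix. The printed value of $c_d$

This appendix only closes the gap (10). It has no counterpart in [BPS], and nothing else above needs it.

Let $d\ge3$ and keep the setting of (i). Define $R$ by $n(R)\|\phi\|^2=k$. We must show that $\overline\Lambda_k\le\mathcal E(R)-(\beta-c_d)$. We do this by applying (6) at the smaller radius $S$ given by $S^2=R^2-4d/3$.

Put $s=d/2\ge1$. Then $I_4=24\pi^s/\Gamma(5+s)$ and $\Gamma(1+s)\ge(s/e)^s$, while log-convexity gives $\Gamma(5+s)\ge24\cdot5^s$. Hence
$$
R^{2s}=\frac{4^sk\,\Gamma(1+s)\Gamma(5+s)}{24}\ge\Big(\frac{20s}e\Big)^s .
$$
So $R^2>10d/3$ and $S^2>2d$. Define $\theta$ by $\sinh\theta=2d/S^2<1$, and put $t=\frac14\sinh^2\theta=d^2/S^4$. Since $\operatorname{arsinh}$ is concave on $[0,1]$ and $\operatorname{arsinh}1>\frac56$, we have $\theta\ge\frac{5d}{3S^2}$.

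The operator $T=e^{-2|x|^2}e^{t\Delta}e^{-2|x|^2}$ on $L^2(\mathbb R^d)$ has a positive symmetric kernel. Recall that
$$
e^{t\Delta}e^{-b|x|^2}=(1+4tb)^{-d/2}e^{-b|x|^2/(1+4tb)} .
$$
For $b=2+2\coth\theta$ we have $1+4tb=e^{2\theta}$ and $2+be^{-2\theta}=2\coth\theta$. Thus $e^{-2\coth\theta\,|x|^2}$ is a positive eigenfunction of $T$ with eigenvalue $e^{-d\theta}$. Schur's test gives $\|T\|\le e^{-d\theta}$.

Since $\phi\le e^{-2|x|^2}$, we can write $\phi U_j=e^{-2|x|^2}v$ with $\|v\|\le1$. Using $\mathbf 1_{\{|p|<S\}}\le e^{t(S^2-|p|^2)}$, we obtain
$$
\int_{|p|<S}\big|\widehat{\phi U_j}\big|^2dp\le e^{tS^2}\langle Tv,v\rangle\le e^{-2d^2/(3S^2)}\le\Big(1+\frac{4d}{3S^2}\Big)^{-d/2}=\frac{n(S)}{n(R)} .
$$
By the equality in (4), the weights at radius $S$ are at most $1/k$. Hence (6) gives
$$
\overline\Lambda_k\le\mathcal E(S)\le\mathcal E(R)-2\alpha\cdot\tfrac{4d}3=\mathcal E(R)-\tfrac89d^2(d+8).
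$$
Finally, (10) gives $\frac89d^2(d+8)-(\beta-c_d)=\frac29(d+8)(d-6)^2\ge0$. ∎
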